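\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\Pf}{\mathop{\rm Pf}}
\newcommand{\Prob}{\mathop{\rm Prob}}
\newcommand{\T}{{\cal T}}

\begin{document}

\centerline{\bf SHARP BOUNDS ON THE 4-PROBE CONDUCTANCES}
\centerline{\bf OF TOPOLOGICAL SUPERCONDUCTING WIRES}
\vskip 1truecm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf ABSTRACT}

We determine which values the longitudinal 4-probe conductance $G$ of a
localized superconducting wire can take. In the topologically trivial phase
every non-zero value is possible. With $\nu$ Majorana modes at each end, $G$
can still have either sign, but $|G|\geq\nu e^2/h$ for all disorder, contacts
and channel numbers. The constant is optimal, and follows from a sharp
inequality valid at any length. For chaotic contacts the two signs are equally
likely. We obtain the full distribution of $G$ for single-channel probes, and
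its leading behaviour at small $G$ for any number of channels.

\vskip 1truecm

The way in which topology restricts the two-probe conductance of a
normal-superconducting junction is by now well understood. If the end of a
long wire carries $\nu$ protected Majorana modes, at least $\nu$ channels are
perfectly Andreev reflected and the junction conducts at least
$2\nu e^2/h$~\cite{beri,wimmer,bdwa,diez}. Multi-probe conductances are harder
to constrain, since they are ratios of determinants and have no fixed sign.
In this Letter we show that they too obey a universal bound. Our central
result is that the longitudinal 4-probe conductance of a localized wire
satisfies
\begin{equation}
|G|\;\geq\;\nu\, e^2/h ,\label{eq:main}
\end{equation}
however weakly the probes are coupled, and that equality can occur with either
sign of $G$.

We consider a phase-coherent wire with normal probes 1 and 2 at its left end
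and 3 and 4 at its right end. A current $I$ enters at 1 and leaves at 3, and
$G=G_{13,24}=I/(V_2-V_4)$. Results for $G_{14,23}$ follow by relabelling.
Robinson, Lambert and Jeffery~\cite{rlj} showed that in the localized limit $G$
is exponentially small and positive for a normal wire, whereas for a
superconducting wire it stays finite and can be negative. Their simulations
gave the two signs about equally often. The sign was analysed further
in~\cite{allsopp}, and negative multi-probe resistances have since been
measured~\cite{hartog,lee}. On a quantum Hall edge, chirality prevents the
downstream resistance from falling below minus one half of the Hall
resistance~\cite{zhao}. For a finite Majorana wire, Krasnok~\cite{krasnok} has
recently shown that the local conductance exceeds $e^2/h$ exactly when the
scattering invariant is non-trivial, provided that the lead couples through a
single Majorana mode. We know of no earlier topological bound on the 4-probe
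conductance with arbitrary contacts.

We first bound the voltage induced at one end of the wire in terms of the
power dissipated under two particular biases. We then find the least value of
this power for a topological wire of any length. This gives the sharp
inequality~(\ref{eq:sharp}), the finite-length bound~(\ref{eq:finite}) and
hence~(\ref{eq:main}). Finally we turn to ensembles of wires and derive the
statistics of $G$.

We work in linear response, at zero temperature until stated otherwise.
Conductances are in units of $e^2/h$, and voltages are measured from the
condensate potential. Probe $i$ has $N_i$ channels, including spin. Let $S$ be
the unitary scattering matrix at the Fermi level, and let $q_i$ equal $+1$ on
the electron modes of probe $i$, $-1$ on its hole modes and $0$ elsewhere. The
generalised B\"uttiker formula~\cite{buttiker,lhr} is $I_i=\sum_jA_{ij}V_j$, with
\begin{equation}
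A_{ij}=N_i\delta_{ij}-T^O_{ij}+T^A_{ij}
=N_i\delta_{ij}-\tfrac12\Tr\,(q_iSq_jS^\dagger),\label{eq:A}
\end{equation}
where $T^O$ and $T^A$ are the normal and Andreev scattering coefficients. We
assume that the currents determine the voltages, so that $Z=A^{-1}$ exists.
The 4-probe resistance is then
\begin{equation}
R=1/G=Z_{21}+Z_{43}-Z_{23}-Z_{41}.\label{eq:R}
\end{equation}
Grouping the probes by ends, we write
$S=\left(\begin{smallmatrix}r&t'\\ t&r'\end{smallmatrix}\right)$, denote the
largest eigenvalue of $t^\dagger t$ by $\T$, and put
$\tau=\frac12\Tr t^\dagger t$. By unitarity $t'$ gives the same $\T$ and
$\tau$. We assume only that $\T<1$. The localized limit is $\T\to0$ with $Z$
remaining finite.

The number $\nu$ is defined by the usual scattering
invariants~\cite{akhmerov,fulga}. In the Majorana basis $S$ is real and
$q_i=iJ_i$, where $J_i$ is real and antisymmetric and $J_i^2=-1$ on probe $i$.
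With no further symmetry (class D of~\cite{az}), $\nu=1$ if $\det r<0$ and
$\nu=0$ otherwise. In classes BDI and DIII one also has
$S^T=\Theta^TS\Theta$, where $\Theta$ is real and orthogonal, acts within each
probe and anticommutes with every $J_i$. In class BDI, $\Theta$ and
$\tilde r=\Theta^Tr$ are symmetric, and the numbers of positive and negative
eigenvalues of $\tilde r$ differ by $2\nu$. In class DIII they are
antisymmetric, and $\nu=2$ if the Pfaffians of $\tilde r$ and $\Theta^T$ have
opposite signs, while $\nu=0$ otherwise. Here $\Theta$ is restricted to the
left probes. We take $\nu$ to be the same at both ends, which in class D
follows from $\det S=1$.

Consider first what follows from conservation of quasi-particles alone. The
sums of $T^O_{ij}+T^A_{ij}$ over $j$ and over $i$ are $N_i$ and $N_j$, so $A$
is diagonally dominant by rows and by columns:
\begin{equation}
A_{ii}\geq\sum_{j\neq i}|A_{ij}|,\qquad
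A_{ii}\geq\sum_{j\neq i}|A_{ji}|.\label{eq:dom}
\end{equation}
In particular $A_{kk}>0$, for otherwise a whole row would vanish. Letting
probe $k$ float replaces $A$ by $A'_{ij}=A_{ij}-A_{ik}A_{kj}/A_{kk}$, whose
inverse is $Z$ with row and column $k$ deleted. As is standard for Gaussian
elimination, dominance survives:
$$
A'_{ii}-\sum_{j\neq i,k}|A'_{ij}|\;\geq\;
A_{ii}-\sum_{j\neq i,k}|A_{ij}|-\frac{|A_{ik}|}{A_{kk}}\sum_{j\neq k}|A_{kj}|
\;\geq\;0,
$$
and likewise for columns. Floating probes 3 and 4 therefore leaves a matrix
$B=\left(\begin{smallmatrix}a&b\\ c&d\end{smallmatrix}\right)$ with
$a,d\geq|b|,|c|$ and $ad-bc>0$, and $Z_{21}=-c/(ad-bc)$. Suppose that
$Z_{21}\neq0$ and let $\eta=\pm1$ be its sign, so that $\eta c=-|c|$.
Multiplying out verifies the identity
\begin{equation}
\frac1{|Z_{21}|}=g_\eta+\frac{(a-|c|)(d-|c|)}{|c|},\qquad
g_\eta=a+d+\eta(b+c).\label{eq:identity}
\end{equation}
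The second term is non-negative, so $|Z_{21}|\leq1/g_\eta$. The quantity
$g_\eta$ is the power $V^TAV$ dissipated when $V_1=1$, $V_2=\eta$ and the far
end floats. Thus positive values of $Z_{21}$ are limited by the ordinary
two-probe conductance $g_+$ of probes 1 and 2 joined together. Negative values
are limited by $g_-$, for which the two probes are biased oppositely.

To bound the power at finite length, we compare the wire with a perfectly
reflecting one. Write $r=PO$, where $P=(rr^\dagger)^{1/2}$ and $O$ is unitary.
For arbitrary voltages let $K=\sum_iV_iq_i$, let $K_L$ be its left block, and
define the Hermitian matrices
$$
\Omega=K-SKS^\dagger,\qquad \Omega_0=K_L-OK_LO^\dagger .
$$
With $\|X\|^2=\Tr X^\dagger X$, equation~(\ref{eq:A}) gives
$V^TAV=\frac14\|\Omega\|^2$. The upper left block of $KS-SK=\Omega S$ reads
$K_Lr-rK_L=\Omega_{LL}r+\Omega_{LR}t$. Multiplying on the right by $O^\dagger$,
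we find
$$
K_LP-PK_L+P\Omega_0=\Omega_{LL}P+H,\qquad H=\Omega_{LR}\,t\,O^\dagger .
$$
Adding the Hermitian conjugate removes the commutator and leaves
$$
P(\Omega_0-\Omega_{LL})+(\Omega_0-\Omega_{LL})P=H+H^\dagger ,
$$
an equation of the type used in the perturbation theory of polar
decompositions~\cite{mathias}. All eigenvalues of $P$ are at least
$\sqrt{1-\T}$, and $\|H\|\leq\sqrt\T\,\|\Omega_{LR}\|$. Solving in the
eigenbasis of $P$ therefore gives
$$
\|\Omega_0\|\leq\|\Omega_{LL}\|+\sqrt{\T/(1-\T)}\;\|\Omega_{LR}\|.
$$
Since $\|\Omega\|^2\geq\|\Omega_{LL}\|^2+2\|\Omega_{LR}\|^2$, the
Cauchy--Schwarz inequality yields
$\|\Omega_0\|^2\leq[1+\T/(2-2\T)]\,\|\Omega\|^2$, that is
\begin{equation}
V^TAV\;\geq\;\frac{2(1-\T)}{2-\T}\cdot\frac14\,\|K_LO-OK_L\|^2 .
\label{eq:compare}
\end{equation}
This holds whatever the voltages at the far end.

Now set $V_1=1$ and $V_2=\eta$. In the Majorana basis $O$ is real and
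$K_L=iJ$, where $J=J_1+\eta J_2$ is antisymmetric and orthogonal, of size $2N$
with $N=N_1+N_2$. We shall show that the kernel $W$ of $JO+OJ$ satisfies
\begin{equation}
\dim W\geq2\nu .\label{eq:kernel}
\end{equation}
For $\eta=1$ this is the known existence of perfectly Andreev reflected
channels~\cite{beri,bdwa,diez}. The point here is that it also holds for
$\eta=-1$, and we give a proof that covers both signs. It uses the following
fact (compare~\cite{fulga}). If $X$ and $Y$ are real, antisymmetric and
orthogonal, with opposite Pfaffians, then $X+Y$ has a kernel of dimension at
least two. Indeed $(1-\lambda)X+\lambda Y$ is singular for some $0<\lambda<1$.
Taking norms on a null vector forces $\lambda=\frac12$, and the kernel of an
antisymmetric matrix of even size has even dimension.

In class D with $\det O=-1$, the choice $X=J$, $Y=O^TJO$
proves~(\ref{eq:kernel}). In the other two classes let $\tilde O=\Theta^TO$.
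This is the orthogonal polar factor of $\tilde r$, so $\tilde O=Q\tilde rQ$
with $Q=(\tilde r\tilde r^T)^{-1/4}$. It therefore has the same symmetry as
$\tilde r$, and the same signature or sign of the Pfaffian. Moreover
$JO+OJ=\Theta(\tilde OJ-J\tilde O)$. In class BDI, $\tilde O$ has an eigenspace
${\cal E}$ of dimension $N+\nu$. The space ${\cal E}\cap J{\cal E}$ has
dimension at least $2\nu$ and is invariant under $J$, so it lies in $W$. In
class DIII, the antisymmetric orthogonal matrices
$\Theta^T\cos\phi+J\sin\phi$ connect $\Theta^T$ to both $J$ and $-J$. For
$\nu=2$ it follows that $\Pf(\pm J)=-\Pf\tilde O$, so $\tilde O+J$ and
$\tilde O-J$ each have a kernel of dimension at least two. These kernels meet
only in zero. Both lie in $W$, because $\tilde Ow=\pm Jw$ implies
$J\tilde Ow=\tilde OJw=\mp w$. This completes the proof of~(\ref{eq:kernel}).

For $w\in W$ the vector $(JO-OJ)w=2JOw$ has twice the length of $w$. Hence
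$\frac14\|K_LO-OK_L\|^2\geq2\nu$. Combining~(\ref{eq:identity})
and~(\ref{eq:compare}), and repeating the argument at the right end, we obtain
for $\nu\geq1$
\begin{equation}
g_\pm\geq\kappa,\qquad |Z_{21}|,\;|Z_{43}|\leq\frac1\kappa,\qquad
\kappa=\frac{4\nu(1-\T)}{2-\T}.\label{eq:sharp}
\end{equation}
No assumption has been made about the length of the wire, its disorder or its
contacts. Note that $Z_{21}$ is itself measurable. It is the voltage on probe 2
per unit current driven from probe 1 into the condensate.

It remains to estimate the end-to-end terms in~(\ref{eq:R}). Float probe 1 and
then probe 4, and call the resulting $2\times2$ matrix $F$. By dominance, the
first step gives $|A'_{2k}|\leq|A_{2k}|+|A_{1k}|$ for $k=3,4$, and the second
gives $|F_{23}|\leq|A'_{23}|+|A'_{24}|$. Hence $|F_{23}|\leq\tau$. Since
$0<\det F\leq2F_{22}F_{33}$,
$$
|Z_{23}|=|F_{23}|\,\frac{\det F}{F_{22}F_{33}}\,Z_{22}Z_{33}
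\leq2\tau Z_{22}Z_{33},
$$
and similarly for $Z_{41}$. Therefore, at any length,
\begin{equation}
|R|\;\leq\;\frac{2-\T}{2\nu(1-\T)}+2\tau\,(Z_{22}Z_{33}+Z_{11}Z_{44}).
\label{eq:finite}
\end{equation}
In the localized limit this becomes $|R|\leq1/\nu$, which is~(\ref{eq:main}).
The correction is of first order in the quasi-particle transmission.

To see that~(\ref{eq:sharp}) cannot be improved for any $\T$, return to the
electron-hole basis and let $\sigma_x$ exchange electrons and holes. Join $\nu$
channels of probe 1 to $\nu$ channels of probe 3 by copies of
$$
\begin{pmatrix}\sqrt{1-\T}\,\sigma_x&\sqrt\T\\
\sqrt\T&-\sqrt{1-\T}\,\sigma_x\end{pmatrix}.
$$
Each copy adds $2-\T$ to $A_{11}$ and $A_{33}$, and $-\T$ to $A_{13}$ and
$A_{31}$. Join one more channel of probe 1 to probe 2 by perfect normal
($\eta=1$) or perfect Andreev ($\eta=-1$) transmission, and do the same for
probes 3 and 4. A floating probe 2 then sits at $\eta V_1$ and adds nothing to
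$I_1$, so
$$
Z_{21}=\eta Z_{11}=\frac{\eta\,(2-\T)}{\nu[(2-\T)^2-\T^2]}=\frac\eta\kappa .
$$
At $\T=0$ we have $R=\eta/\nu$. This scatterer belongs to class BDI with
invariant $\nu$. The case $\nu=1$ serves for class D, and one copy of that case
for each spin direction serves for class DIII.

A term like the last one in~(\ref{eq:finite}) is also unavoidable. Give probes
1 and 4 one perfectly Andreev reflecting channel each, so that $\nu=1$ in class
D. Join 2 to 3 by a normal channel of transmission $\T>0$, and 3 to 4 by one of
transmission $\epsilon$. Then $V_2=V_3$ and $R=-1/\epsilon$, which is unbounded
at fixed $\T$.

In class D the whole range of $R$ in the localized limit can be found. Take
$N_1=N_2=1$ and $r\in SO(4)$. Real antisymmetric $4\times4$ matrices split into
three-dimensional self-dual and anti-self-dual spaces, one containing
$J_1+J_2$ and the other $J_1-J_2$. Conjugation by $r$ rotates each space, and
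every pair of rotations occurs. Let $x$ and $y$ be the cosines of the angles
between $J_1+J_2$ and $J_1-J_2$ and their respective images.
Then~(\ref{eq:A}) gives
$$
B=1-\frac12\begin{pmatrix}x+y&x-y\\ x-y&x+y\end{pmatrix}.
$$
Matrices with $\det r=-1$ are obtained by multiplying $r$ on the right by
$\sigma_x$ in probe 2. This reverses the second column of the displayed matrix.
Hence
\begin{equation}
Z_{21}=\frac{x-y}{2(1-x)(1-y)}\quad(\nu=0),\qquad
Z_{21}=\frac{x-y}{2(1-xy)}\quad(\nu=1).\label{eq:xy}
\end{equation}
The first expression takes every real value, and the second fills
$[-\frac12,\frac12]$. Adding normally reflected channels does not change $A$.
So for every choice of the $N_i$, the range of $R$ is the whole real line when
$\nu=0$ and exactly $[-1,1]$ when $\nu=1$.

The bound changes only quadratically at a small temperature $T_0$. In that
case $A$ is the average of~(\ref{eq:A}), evaluated with $S(E)$, against minus
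the derivative of the Fermi function~\cite{lhr}. We take the $N_i$ to be
independent of $E$. The inequalities~(\ref{eq:dom}) hold at each energy, so
they hold for the average, and they also imply $V^TA(E)V\geq0$. Suppose that
for $|E|<E_0$ the matrix $S(E)$ is unitary, its transmission eigenvalues are at
most $\T$, and $O(E)-O(0)$ has operator norm at most $|E|/E_0$. For a unit
vector $w\in W$, the parallelogram law gives
$$
|(JO(E)-O(E)J)w|^2=4-|(JO(E)+O(E)J)w|^2\geq4(1-E^2/E_0^2).
$$
The derivation of~(\ref{eq:compare}) used only unitarity, so it applies at each
such $E$. The thermal average of $E^2$ is $\pi^2(k_BT_0)^2/3$. Hence the bounds
on $g_\pm$ and $Z_{21}$ in~(\ref{eq:sharp}) hold with $\kappa$ multiplied by
$1-\pi^2(k_BT_0)^2/3E_0^2$, as long as this factor is positive.

We now return to zero temperature and consider ensembles of wires. Exchanging
electrons and holes in probes 2 and 4 reverses $q_2$ and $q_4$. This changes
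the sign of all four terms in~(\ref{eq:R}). In any ensemble invariant under the
exchange, $R$ and $-R$ therefore have the same distribution at every length.
For such ensembles the approximate balance of signs reported in~\cite{rlj} is
exact.

For chaotic contacts in the localized limit, $r$ and $r'$ are independent
members of a circular ensemble~\cite{az,bdwa}. In class D they are uniformly
distributed over the orthogonal matrices of determinant $(-1)^\nu$. For
spin-singlet wires in a magnetic field (class C, which has no topological
phase) they are uniformly distributed over the unitary symplectic group. Both
ensembles are invariant under electron-hole exchange in a single probe. We take
$N_3=N_1$ and $N_4=N_2$. Then $R=Z_{21}+Z_{43}$ is the sum of two independent
copies of a symmetric random variable.

For single-channel probes in class D, the two rotations leading
to~(\ref{eq:xy}) are independent and uniformly distributed. So $x$ and $y$ are
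independent and uniform on $[-1,1]$. Let $f_\nu(z)$ be the density of $Z_{21}$.
For $\nu=0$, the variable $4Z_{21}$ is the difference of $2/(1-x)$ and
$2/(1-y)$, each of which has density $u^{-2}$ on $[1,\infty)$. With $s=4|z|$,
\begin{equation}
f_0(z)=\int_1^\infty\frac{4\,du}{u^2(u+s)^2}
=\frac4{s^2}\left[\frac{2+s}{1+s}-\frac2s\ln(1+s)\right].\label{eq:f0}
\end{equation}
For $\nu=1$, the substitution $x=(2z+y)/(1+2zy)$ gives
\begin{equation}
f_1(z)=\frac12\int_{-1}^1\frac{(1-y^2)\,dy}{(1+2zy)^2}
=\frac{{\rm artanh}\,2z-2z}{4z^3},\qquad |z|<\tfrac12 ,\label{eq:f1}
\end{equation}
and $f_1=0$ outside this interval. The density of $G$ is
$G^{-2}(f_\nu*f_\nu)(1/G)$, where $*$ denotes convolution. In the topological
phase $R$ has variance $\pi^2/8-1$, whereas in the trivial phase even
$\langle|R|\rangle$ diverges.

For $\nu=0$ and arbitrary channel numbers, the identity~(\ref{eq:identity})
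determines how often $G$ falls deep inside the interval that topology would
forbid. We use the following result of~\cite{bdwa}, due in class C
to~\cite{khaymovich}. With $m=\lfloor N/2\rfloor$, one has
$g_+=4\sum_{n=1}^m\rho_n$, where the Andreev reflection eigenvalues
$\rho_n\in[0,1]$ have joint density proportional to
$$
\prod_{k<n}|\rho_k-\rho_n|^\beta\prod_n\rho_n^{\alpha-1}.
$$
In class D, $(\alpha,\beta)=(1,4)$ for even $N$ and $(3,4)$ for odd $N$. In
class C, $(\alpha,\beta)=(1,1)$. This density is homogeneous, and the region
$g_+<\epsilon\leq4$ lies inside the unit cube. Hence
$\Prob(g_+<\epsilon)=C(\epsilon/4)^\gamma$ for $\epsilon\leq4$, where
$\gamma=m\alpha+\beta m(m-1)/2$. Explicitly, $\gamma=N(N-1)/2$ in class D and
$\gamma=N(N+2)/8$ in class C. The integral over the simplex $\sum\rho_n<1$ is
$1/\gamma!$ times the integral over all $\rho_n>0$ with weight
$e^{-\sum\rho_n}$. The latter and the normalisation are the Laguerre and Jacobi
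forms of the Selberg integral~\cite{selberg}, whose ratio gives
\begin{equation}
C=\frac1{\gamma!}\prod_{j=0}^{m-1}
\frac{\Gamma(\alpha+1+\beta(m+j-1)/2)}{\Gamma(1+\beta j/2)}.\label{eq:C}
\end{equation}

By~(\ref{eq:identity}), $\Prob(Z_{21}>z)\leq C(4z)^{-\gamma}$ for all
$z\geq\frac14$. This upper bound is asymptotically exact. To show this, write
$g_+=(a+c)+(b+d)=(d+c)+(a+b)$ and note that each bracket is non-negative. For
$c<0$, equation~(\ref{eq:identity}) then gives $1/Z_{21}\leq g_++g_+^2/|c|$.
Consequently, for any $\delta>0$,
$$
\Prob(Z_{21}>z)\geq\Prob(g_+<\epsilon,\;c<-\delta),\qquad
\epsilon+\epsilon^2/\delta=1/z .
$$
The reflection matrices with $g_+=0$ are those without Andreev scattering, and
they form a compact group. Multiplying $r$ by an element of this group changes
neither $g_+$ nor the ensemble. As $\epsilon\to0$, every limit point of the law
of $r$ conditioned on $g_+<\epsilon$ is therefore an invariant probability
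measure on the group, and so is its Haar measure. Under that measure
$-c=T^O_{21}$ is positive with probability one. Letting $z\to\infty$, so that
$\epsilon z\to1$, and then $\delta\to0$, we find
$\Prob(Z_{21}>z)\sim C(4z)^{-\gamma}$. Power-law tails of independent variables
add under convolution~\cite{feller}, so in the trivial phase
\begin{equation}
\Prob(-\epsilon<G<0)=\Prob(0<G<\epsilon)\sim2C\,(\epsilon/4)^\gamma,
\qquad\epsilon\to0.\label{eq:tail}
\end{equation}
For single-channel probes in class D we have $C=\gamma=1$, in agreement with
the tail of~(\ref{eq:f0}). In the topological phase both probabilities vanish
identically for $\epsilon\leq1$.

Large conductances, by contrast, are common in both phases. By symmetry, $R$
has the same law as $Z_{21}-Z_{43}$. For $\nu=1$, divide $[-\frac12,\frac12]$
into $n$ equal intervals. By the Cauchy--Schwarz inequality, $Z_{21}$ and
$Z_{43}$ fall in the same interval with probability at least $1/n$. Thus
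$\Prob(|G|\geq n)\geq1/n$ for every positive integer $n$. For $\nu=0$ the same
argument, applied to any bounded interval of positive probability, gives a
constant multiple of this bound. In all these ensembles $\langle|G|\rangle$ is
therefore infinite.

The above results provide a test for Majorana modes that does not require the
tunnelling limit. Under the conditions assumed, a localized wire with
$|R|>h/e^2$ cannot be topological. For negative resistances the test contains
information that the two-probe conductance lacks. For example, at $x=-1$ and
$y\to1$ the trivial wire in~(\ref{eq:xy}) has the largest possible two-probe
conductance, $g_+=4$, and yet $Z_{21}\to-\infty$. The test works in one
direction only. Trivial wires may also satisfy the bound, and a non-trivial
scattering invariant can be produced by quasi-Majorana states~\cite{araya}.

The bound also relies on there being no further escape route for
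quasi-particles at the same end. A Majorana mode might couple only to a third
probe, real or representing inelastic scattering, and $Z_{21}$ is then
unrestricted. Part of the result nevertheless survives for any number of probes
at that end. Let $B$ again be the conductance matrix with the far end floating,
and let $\eta_j=\pm1$ be the sign of $V_j$. Then
$\sum_i\eta_iI_i=\sum_j|V_j|\sum_i\eta_iB_{ij}\eta_j$, and each inner sum is
non-negative by column dominance. The inner sums add up to at least $\kappa$,
because the proofs of~(\ref{eq:compare}) and~(\ref{eq:kernel}) apply unchanged
to $J=\sum_j\eta_jJ_j$. Hence $\min_j|V_j|\leq\kappa^{-1}\sum_i|I_i|$. For a
given injected current, a Majorana mode thus always holds at least one probe
within a universal distance of the condensate potential.

\begin{thebibliography}{99}
\bibitem{beri} B. B\'eri, Phys. Rev. B {\bf 79}, 245315 (2009).
\bibitem{wimmer} M. Wimmer, A. R. Akhmerov, J. P. Dahlhaus and
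C. W. J. Beenakker, New J. Phys. {\bf 13}, 053016 (2011).
\bibitem{bdwa} C. W. J. Beenakker, J. P. Dahlhaus, M. Wimmer and
A. R. Akhmerov, Phys. Rev. B {\bf 83}, 085413 (2011); arXiv:1012.0932. We use
equations (2.2), (3.7), (3.9) and (3.15).
\bibitem{diez} M. Diez, J. P. Dahlhaus, M. Wimmer and C. W. J. Beenakker,
Phys. Rev. B {\bf 86}, 094501 (2012); arXiv:1206.3079.
\bibitem{rlj} S. J. Robinson, C. J. Lambert and M. Jeffery,
arXiv:cond-mat/9403008 (1994).
\bibitem{allsopp} N. K. Allsopp, V. C. Hui, C. J. Lambert and S. J. Robinson,
J. Phys.: Condens. Matter {\bf 6}, 10475 (1994).
\bibitem{hartog} S. G. den Hartog {\it et al}, Phys. Rev. Lett. {\bf 77}, 4954
(1996).
\bibitem{lee} G.-H. Lee {\it et al}, Nature Phys. {\bf 13}, 693 (2017);
arXiv:1609.08104.
\bibitem{zhao} L. Zhao {\it et al}, arXiv:2310.02910 (2023).
\bibitem{krasnok} A. Krasnok, arXiv:2611.17001 (2026).
\bibitem{buttiker} M. B\"uttiker, Phys. Rev. Lett. {\bf 57}, 1761 (1986).
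\bibitem{lhr} C. J. Lambert, V. C. Hui and S. J. Robinson, J. Phys.: Condens.
Matter {\bf 5}, 4187 (1993).
\bibitem{akhmerov} A. R. Akhmerov, J. P. Dahlhaus, F. Hassler, M. Wimmer and
C. W. J. Beenakker, Phys. Rev. Lett. {\bf 106}, 057001 (2011).
\bibitem{fulga} I. C. Fulga, F. Hassler, A. R. Akhmerov and
C. W. J. Beenakker, Phys. Rev. B {\bf 83}, 155429 (2011); arXiv:1101.1749.
\bibitem{az} A. Altland and M. R. Zirnbauer, Phys. Rev. B {\bf 55}, 1142
(1997).
\bibitem{mathias} R. Mathias, SIAM J. Matrix Anal. Appl. {\bf 14}, 588 (1993).
\bibitem{khaymovich} I. M. Khaymovich {\it et al}, EPL {\bf 91}, 17005 (2010).
\bibitem{selberg} P. J. Forrester and S. O. Warnaar, Bull. Amer. Math. Soc.
{\bf 45}, 489 (2008).
\bibitem{feller} W. Feller, {\it An Introduction to Probability Theory and Its
Applications}, vol. II, 2nd ed. (Wiley, 1971), section VIII.8.
\bibitem{araya} I. Araya Day, A. L. R. Manesco, M. Wimmer and A. R. Akhmerov,
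SciPost Phys. Core {\bf 8}, 047 (2025).
\end{thebibliography}
\end{document}
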